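\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\crr}{\mathrm{cr}}
\newcommand{\nee}{\mathrm{ne}}
\newcommand{\gate}[2]{\langle #1,#2\rangle}

\title{Crossings and Nestings without Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen, Deng, Du, Stanley and Yan proved that the crossing number and the
nesting number have a symmetric joint distribution over the partitions of
$[n]$ with prescribed minimal and maximal block elements. We give a short
proof that uses no tableaux, no insertion algorithm or growth diagram, and
neither Schensted's nor Greene's theorem. We allow the bounds on crossings
and nestings to vary from place to place, and show that the resulting
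numbers obey a recurrence in which the two bounds play the same role.
\end{abstract}

\section{Introduction}

Let $P$ be a partition of $[n]=\{1,2,\dots,n\}$. An \emph{arc} of $P$ is a
pair $(i,j)$, $i<j$, of consecutive elements of one block. Arcs
$(i_1,j_1),\dots,(i_k,j_k)$ with $i_1<\cdots<i_k$ form a
\emph{$k$-crossing} if $i_k<j_1<\cdots<j_k$, and a \emph{$k$-nesting} if
$i_k<j_k<\cdots<j_1$. A single arc counts as both. Write $\crr(P)$ and
$\nee(P)$ for the largest sizes of a crossing and of a nesting of $P$; both
are $0$ if there is no arc.

For $S,T\subseteq[n]$, let $P_n(S,T)$ consist of the partitions whose set
of block minima is $S$ and whose set of block maxima is $T$. Let
$f_{n,S,T}(i,j)$ count those with $\crr(P)=i$ and $\nee(P)=j$. Our aim is a
simple proof of the main theorem of Chen, Deng, Du, Stanley and Yan
\cite{CDDSY}.

\begin{theorem}\label{main}
For all $n,S,T,i,j$, we have $f_{n,S,T}(i,j)=f_{n,S,T}(j,i)$.
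\end{theorem}

The proof in \cite{CDDSY} encodes $P$ as a sequence of Young diagrams by
RSK insertion, reads off $\crr(P)$ and $\nee(P)$ by Schensted's theorem
\cite{Sch}, and conjugates the diagrams. Krattenthaler \cite{Kra}
streamlined it by means of Fomin's growth diagrams and Greene's theorem
\cite{Gre}. Tableau-free arguments are known for one statistic at a time:
see Backelin, West and Xin \cite{BWX}, de Mier \cite{dM}, and Poznanovi\'c
and Yan \cite{PY}. To our knowledge, the existing proofs of the joint
symmetry all pass through the Robinson--Schensted correspondence in some
form.

In this paper we argue by induction on a more flexible statement. Consider
words made of the \emph{letters} $U$ and $D$ and of \emph{gates}
$\gate kl$, where $k,l\geq0$ are integers. Place the symbols of a word $w$
in order on the real line. A \emph{matching} of $w$ pairs off all its
letters, each $U$ with a later $D$. A pair in positions $a<b$ is an arc
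$(a,b)$, and it \emph{covers} the symbols between its ends. A matching is
\emph{admissible} if, for every gate $\gate kl$ of $w$, the arcs covering
that gate contain no $(k+1)$-crossing and no $(l+1)$-nesting. Let $N(w)$ be
the number of admissible matchings of $w$.

\begin{theorem}\label{rec}
Let $G=\gate kl$ with $k,l\geq1$. For any words $u$ and $v$,
\begin{equation}\label{eqrec}
N(u\,UGD\,v)=N(u\,GDUG\,v)+N(u\,\gate{k-1}{l}\,v)
+N(u\,\gate{k}{l-1}\,v)-N(u\,G\,v).
\end{equation}
\end{theorem}

For example, with $G=\gate22$, $u=UU$ and $v=DD$, this reads $4=4+1+1-2$.
The recurrence determines $N$, and it treats $k$ and $l$ alike.
Theorem~\ref{main} follows at once.

Equation \eqref{eqrec} is modeled on the relation $DU-UD=I$ for Young's
lattice \cite{Sta}, cut down to a rectangle. For matchings without gates it
has a familiar counterpart in normal ordering; see \cite{Var}. The point
here is that \eqref{eqrec} can be proved directly on matchings, by moving a
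single crossing once. The move is not new. Shifts along a monotone sequence
go back to \cite{BWX}, and ours is essentially one of the generalized Knuth
transformations of Bloom and Saracino \cite[Section 6]{BS}. We derive the
two properties we need from the classical coloring of a poset by lengths of
chains \cite{Mir,Sch}. No result from these papers is assumed. Since
\eqref{eqrec} involves a subtraction, our proof does not directly produce
an involution, as the tableau proofs do.

Section 2 describes the move. Section 3 proves Theorems~\ref{rec}
and~\ref{main}. Section 4, which is not needed for either, recovers two
further results of \cite{CDDSY}.

\section{A Sliding Operation on Chains}

A \emph{configuration} is a finite set of points $e=(a(e),b(e))$ in the
plane, no two in the same row or column. A \emph{chain} is a subset running
from southwest to northeast, and an \emph{antichain} is one running from
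northwest to southeast. A $k$-chain is a chain of $k$ points. Fix $k\geq1$.

\begin{definition}\label{slide}
Given $a_1<\cdots<a_{k+1}$ and $b_1<\cdots<b_k$, put
\[
x_i=(a_i,b_i),\qquad y_i=(a_{i+1},b_i)\qquad(1\leq i\leq k).
\]
Let $W=O\sqcup\{x_1,\dots,x_k\}$ and $W'=O\sqcup\{y_1,\dots,y_k\}$ be
configurations. We say that $W$ \emph{slides} to $W'$, \emph{out of} column
$a_1$ and \emph{into} column $a_{k+1}$, if the points of $O$ can be divided
into \emph{outer} and \emph{inner} points and colored with $1,\dots,k$ so
that
\begin{enumerate}
\item[(i)] an outer point of color $i$ is northwest of $x_i$, and an inner
point of color $i$ is southeast of $y_i$;
\item[(ii)] colors strictly increase along every chain of outer points, and
along every chain of inner points.
\end{enumerate}
\end{definition}

\begin{example}\label{ex1}
For $k=2$, the configuration $\{(1,8),(2,10),(3,9),(4,7)\}$ slides out of
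column 1 and into column 5, as in Figure~\ref{fig}.
\end{example}

\begin{figure}[ht]
\begin{center}
\setlength{\unitlength}{8mm}
\begin{picture}(7,3.8)(0,-0.3)
\put(1,1){\circle*{0.2}}\put(0.3,0.9){$x_1$}
\put(3,2){\circle*{0.2}}\put(2.3,1.9){$x_2$}
\put(3,1){\circle{0.2}}\put(3.25,0.9){$y_1$}
\put(5,2){\circle{0.2}}\put(5.25,1.9){$y_2$}
\put(1.2,1){\vector(1,0){1.6}}\put(3.2,2){\vector(1,0){1.6}}
\put(2,3){\circle*{0.2}}\put(2.25,2.9){\small outer, color 2}
\put(4,0){\circle*{0.2}}\put(4.25,-0.1){\small inner, color 1}
\end{picture}
\end{center}
\caption{A slide.}\label{fig}
\end{figure}

A half-turn of the plane takes a slide from $W$ to $W'$ to a slide from
$-W'$ to $-W$: exchange outer with inner, and color $i$ with color $k+1-i$.
Also, if we give $x_i$ the color $i$, then
\begin{equation}\label{mono}
\text{colors strictly increase along every chain of $W$.}
\end{equation}
Indeed, let $e$ be southwest of $f$, with colors $i$ and $j$. If both are
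outer or both are inner, use (ii). Otherwise, either $e$ is not inner and
$f$ is not outer, so that $b_i\leq b(e)<b(f)\leq b_j$; or $e$ is not outer
and $f$ is not inner, so that $a_i\leq a(e)<a(f)\leq a_j$.

\begin{lemma}\label{unique}
Let $W$ be a configuration with no $(k+1)$-chain and no point in column $s$.
\begin{enumerate}
\item[(a)] If some $k$-chain lies to the left of $s$, then $W$ slides into
column $s$ to exactly one configuration.
\item[(b)] If some $k$-chain lies to the right of $s$, then exactly one
configuration slides out of column $s$ to $W$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof}. By a half-turn it suffices to prove (a). Color each
point by the size of the longest chain ending there. Colors strictly
increase along chains, so each color class is an antichain. Put
$a_{k+1}=s$. For $i=k,\dots,1$, let $x_i=(a_i,b_i)$ be the rightmost point
of color $i$ to the left of column $a_{i+1}$. The point $x_k$ exists by
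hypothesis. For $i<k$, some point of color $i$ is southwest of $x_{i+1}$;
hence $x_i$ exists and is no higher than that point, so $b_i<b_{i+1}$. Any
other point of color $i$ is either to the left of $a_i$, and so northwest
of $x_i$, or to the right of $a_{i+1}$, and so southeast of $y_i$. Thus we
have a slide.

Now consider any slide of $W$ into column $s$, and any $k$-chain
$e_1,\dots,e_k$ of $W$ to the left of $s$. By \eqref{mono}, $e_i$ has color
$i$. If $a(e_i)<a_{i+1}$, then $e_i$ is not inner, so $a(e_i)\leq a_i$.
Starting from $a(e_k)<s$ and descending, we get $a(e_i)\leq a_i$ for all
$i$. So $x_i$ is the rightmost point that occurs as the $i$th point of a
$k$-chain to the left of $s$. This determines the slide. \hfill$\Box$

\begin{lemma}\label{keep}
Suppose that $W$ slides to $W'$, and let $C$ be a nonempty chain (resp.\
antichain) in one of them. Then the other contains a chain (resp.\
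antichain) of the same size, whose points lie weakly between the lowest and
the highest row of $C$.
\end{lemma}

\noindent{\bf Proof}. By a half-turn we may assume $C\subseteq W$. We may
also assume that $C$ contains one of $x_1,\dots,x_k$, since otherwise
$C\subseteq W'$.

Let $C$ be a chain. Let $e$ be its first point that is not outer and $f$
its last point that is not inner, with colors $i$ and $j$. Then $e$ does
not come after $f$, and by \eqref{mono} the part of $C$ from $e$ to $f$ has
at most $j-i+1$ points. Replace this part by $y_i,\dots,y_j$. The rows fit,
because $b(e)\leq b_i\leq b_j\leq b(f)$. The columns fit too: the points
before $e$ are outer of color less than $i$, hence to the left of $a_i$,
and the points after $f$ are inner of color greater than $j$, hence to the
right of $a_{j+1}$. We obtain a chain of $W'$ with at least $|C|$ points,
and discard any excess.

Let $C$ be an antichain. It contains exactly one $x_i$. Replace $x_i$ by
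$y_i$, unless the next point $g$ of $C$ has $a_i<a(g)<a_{i+1}$. In that
case let $c$ be the color of $g$. If $g$ were outer, we would have both
$a_i<a(g)<a_c$ and $b_c<b(g)<b_i$, which is absurd. So $g$ is inner, and
$a_{c+1}<a(g)<a_{i+1}$. Hence $c<i$ and $b(g)<b_c\leq b_{i-1}$. Replace
$x_i$ by $y_{i-1}=(a_i,b_{i-1})$, which is directly below $x_i$ and still
higher than $g$. \hfill$\Box$

\section{The Recurrence and the Symmetry}

Fix $G=\gate kl$ with $k,l\geq1$, and consider the words
\[
w_1=u\,GUDG\,v,\qquad w_0=u\,GG\,v.
\]
Let $p<q$ be the positions of the displayed $U$ and $D$ in $w_1$. We regard
$w_0$ as $w_1$ with these two positions left vacant. Call an arc $(a,b)$
\emph{central} if $a\leq p$ and $b\geq q$, and call a crossing or nesting
central if all its arcs are. Viewed as points of the plane, the central
arcs of a matching form a configuration whose chains are the central
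crossings and whose antichains are the central nestings.

A central arc covers the first displayed gate unless it starts at $p$, and
covers the second unless it ends at $q$. This gives the following
observation.
\begin{quote}
$(*)$ In an admissible matching of $w_1$, every central $(k+1)$-crossing or
$(l+1)$-nesting has an arc starting at $p$ and an arc ending at $q$.
\end{quote}

\begin{lemma}\label{bij}
The admissible matchings of $w_0$ with a central $k$-crossing are in
bijection with the admissible matchings of $w_1$ with a central
$(k+1)$-crossing.
\end{lemma}

\noindent{\bf Proof}. We define a map, check that it respects the gates,
and invert it.

\medskip
{\bf Step 1}. Let $M$ be an admissible matching of $w_0$ with a central
$k$-crossing, and let $W$ be its set of central arcs. Then $W$ has no
$(k+1)$-chain and lies to the left of column $p$. By Lemma~\ref{unique}(a)
it slides into column $p$ to a unique $W'$. The slide frees the left
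endpoint $a_1$. Put $y_0=(a_1,q)$ and
\begin{equation}\label{star}
M^*=(M\setminus W)\cup W'\cup\{y_0\}.
\end{equation}
This is a matching of $w_1$, and $y_0,y_1,\dots,y_k$ is a central
$(k+1)$-crossing in it.

\medskip
{\bf Step 2}. Let $M$ and $M^*$ be any matchings related by a slide into
column $p$ as in \eqref{star}. We claim that at every gate they have the
same largest size of a covering crossing, and of a covering nesting. In
particular, one is admissible if and only if the other is.

First take a gate to the right of $q$; it is not covered by $y_0$. Consider
a crossing or nesting that covers it in one of the two matchings, and let
$C$ be its set of central arcs. Its remaining arcs belong to both matchings
and start to the right of $p$. They all end after the arcs of $C$ in the
case of a crossing, and before them in the case of a nesting. If $C$ is
nonempty, replace it by the set given by Lemma~\ref{keep}. The new arcs are
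central, and their right endpoints lie within the range of those of $C$. So
we get a crossing or nesting of the same size in the other matching, still
covering the gate.

For a gate to the left of $p$, reflect the line, sending $(a,b)$ to
$(-b,-a)$. This exchanges the roles of $p$ and $q$, preserves containment
of arcs, and reverses all chains, including $x_1,\dots,x_k$ and
$y_0,\dots,y_k$. Condition (i) says that an outer arc of color $i$ contains
$x_i$ and that an inner arc of color $i$ is contained in $y_i$. No inner
arc has color $k$, since $y_k$ starts at $p$. Change color $i$ to $k+1-i$
on outer arcs and to $k-i$ on inner arcs. Then (i) and (ii) hold after the
reflection. So the reflected matchings are again related as in
\eqref{star}, and the first case applies.

\medskip
{\bf Step 3}. Let $L$ be an admissible matching of $w_1$ with a central
$(k+1)$-crossing. By $(*)$, this crossing begins with the arc $y_0=(s,q)$
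of $L$ that ends at $q$. Let $W'$ be the set of all other central arcs of
$L$. It has a $k$-chain to the right of column $s$. It has no
$(k+1)$-chain, as its arcs cover the second displayed gate. By
Lemma~\ref{unique}(b), exactly one $W$ slides out of column $s$ to $W'$, so
$L$ has at most one preimage.

For this slide, $y_0,y_1,\dots,y_k$ is a central $(k+1)$-crossing of $L$.
Hence $a_{k+1}=p$ by $(*)$. Replacing $W'\cup\{y_0\}$ by $W$ therefore
gives a matching $M$ of $w_0$ with the central $k$-crossing
$x_1,\dots,x_k$. It is admissible by Step 2, and $M^*=L$. \hfill$\Box$

\begin{example}
Take $G=\gate23$, $u=U^4$ and $v=D^4$, with the letters of $w_1$ at
$1,\dots,10$, so that $p=5$ and $q=6$. If $M$ is the configuration of
Example~\ref{ex1}, then
\[
M^*=\{(1,6),(2,10),(3,8),(4,7),(5,9)\}.
\]
Its central $3$-crossing $(1,6),(3,8),(5,9)$ covers neither gate.
\end{example}

\noindent{\bf Proof of Theorem \ref{rec}}. Every arc covering a displayed
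gate of $w_1$ is central. So $N(u\,UGD\,v)$ counts the admissible matchings
of $w_1$ that have no central $(k+1)$-crossing and no central
$(l+1)$-nesting. We count them in two classes.

Suppose that $(p,q)$ is an arc. It crosses nothing and lies inside every
other central arc. Deleting it shows that this class has
$N(u\,\gate{k}{l-1}\,v)$ members.

Suppose that $(p,q)$ is not an arc. Exchange the letters at $p$ and $q$,
each keeping its arc. This changes neither the arcs covering a gate nor
their relative order. So $w_1$ has $N(u\,GDUG\,v)$ admissible matchings
without the arc $(p,q)$. In each of them the arcs at $p$ and $q$ cross, so
by $(*)$ there is no central $(l+1)$-nesting. It remains to subtract those
with a central $(k+1)$-crossing. By $(*)$, no admissible matching with such
a crossing contains $(p,q)$. Hence Lemma~\ref{bij} shows that the number to
subtract is $N(u\,G\,v)-N(u\,\gate{k-1}{l}\,v)$. \hfill$\Box$

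\medskip
Let $\bar w$ be obtained from $w$ by changing every gate $\gate kl$ to
$\gate lk$.

\begin{cor}\label{sym}
For every word $w$, we have $N(w)=N(\bar w)$.
\end{cor}

\noindent{\bf Proof}. Use induction on the number of pairs consisting of a
$U$ and a later $D$. If there is no such pair, both sides are $1$ when $w$
has no letters, and $0$ otherwise.

If there is such a pair, then some $U$ is followed by a $D$ with only gates
between them. Merge these gates into one by taking the minimum of each
coordinate; if there are none, insert $\gate mm$ with $m$ large. This
changes neither $N(w)$ nor $N(\bar w)$, so we may assume
$w=u\,U\gate kl D\,v$. If $k=0$ or $l=0$, both sides vanish, because the
arc from the displayed $U$ must cover the gate. Otherwise apply
\eqref{eqrec} to $w$ and to $\bar w$. By induction the right-hand sides
agree, with the second and third terms exchanged. \hfill$\Box$

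\medskip
\noindent{\bf Proof of Theorem \ref{main}}. Fix $k,l\geq0$ and build a word
$w$ as follows. For $r=1,\dots,n$ in turn, write $D$ if $r\notin S$, then
$U$ if $r\notin T$, and then $\gate kl$.

A partition in $P_n(S,T)$ amounts to a set of arcs whose left endpoints are
the elements outside $T$ and whose right endpoints are the elements outside
$S$, each used once. The $U$ of $r$ precedes the $D$ of $r'$ exactly when
$r<r'$. So these partitions correspond to the matchings of $w$, with the
same crossings and nestings. Every crossing or nesting covers the gate that
follows its last left endpoint. Therefore
\[
N(w)=\sum_{i\leq k,\ j\leq l}f_{n,S,T}(i,j).
\]
By Corollary~\ref{sym} this sum is symmetric in $k$ and $l$. Taking
differences in $k$ and in $l$ gives the theorem. \hfill$\Box$

\section{Two Variants: Enhanced Crossings and Walks}

In \cite[Section 4]{CDDSY}, each singleton block $\{r\}$ is given a loop
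$(r,r)$. \emph{Enhanced} crossings and nestings are then defined by allowing
equality in $i_k<j_1$ and $i_k<j_k$, respectively. Their symmetry theorem
is another case of Corollary~\ref{sym}.

\begin{cor}
Let $S,T\subseteq[n]$ be disjoint. Consider the partitions of $[n]$ whose
nonsingleton blocks have $S$ as their set of minima and $T$ as their set of
maxima. Over these partitions, the largest sizes of an enhanced crossing
and of an enhanced nesting have a symmetric joint distribution.
\end{cor}

\noindent{\bf Proof}. For $r=1,\dots,n$, write $U$ if $r\notin T$, then
$\gate kl$, and then $D$ if $r\notin S$. Now the $U$ of $r$ precedes the
$D$ of $r'$ exactly when $r\leq r'$. The rest is as in the proof of
Theorem~\ref{main}. \hfill$\Box$

\medskip
The enumeration by walks in Young's lattice, which is the means of proof in
\cite{CDDSY}, also follows from the recurrence.

\begin{cor}
$N(w)$ is the number of walks on Young diagrams from $\emptyset$ to
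$\emptyset$ that add a square at each $U$, remove a square at each $D$, and
have at most $k$ rows and at most $l$ columns at each gate $\gate kl$.
\end{cor}

\noindent{\bf Proof}. The walk counts have the same initial values as $N$,
allow the same merging of gates, and vanish in the same way when $k=0$ or
$l=0$. By the induction used for Corollary~\ref{sym}, it suffices to check
\eqref{eqrec} for them. Fix the diagrams $\lambda$ after $u$ and $\mu$
before $v$. All five terms vanish unless both fit in the $k\times l$
rectangle and $|\lambda|=|\mu|$, so assume this.

If $\lambda\neq\mu$, the last three terms vanish. The first two agree,
since $\lambda\cup\mu$ has one square more than $\lambda$ exactly when
$\lambda\cap\mu$ has one square fewer. If $\lambda=\mu$, recall that a
diagram has one more addable square than it has removable squares. The
rectangle forbids one addable square if $\lambda$ has $k$ rows, and another
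if it has $l$ columns. So the number of permitted additions minus the
number of removals is
\[
\chi(\lambda\text{ has fewer than $k$ rows})
+\chi(\lambda\text{ has fewer than $l$ columns})-1,
\]
where $\chi$ is $1$ for a true statement and $0$ for a false one. This is
\eqref{eqrec}. \hfill$\Box$

\end{document}
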